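# A necessary and sufficient stability criterion for singularly perturbed networked control systems, without minimum transmission intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize robust semiglobal practical stability of nonlinear two-time-scale control systems whose slow and fast signals share a channel. As a consequence, three of the five assumptions in the main theorem of Wang et al. [1] can be deleted. The minimum interval between slow transmissions need only be large compared with the time-scale ratio $\varepsilon$, and this condition is sharp. For round-robin and try-one-discard scheduling, and under the original hypotheses of [1], no minimum interval is needed. We also obtain exponential convergence, with an explicit threshold on $\varepsilon$ that is independent of the minimum intervals.

## 1. Previous results and what is new

Wang, Maass, Nešić, Tan, Postoyan and Heemels [1, Theorem 1], extending [2, 3], prove what is to my knowledge the best previous result for this model. They obtain semiglobal practical asymptotic stability for $\varepsilon<\varepsilon^*$, provided the maximum allowable transmission intervals (MATIs) obey the bounds of [4] and five assumptions hold:

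- Assumptions 1 and 2 are Lyapunov conditions on the reduced and boundary-layer systems.
- Assumptions 3 and 4 are interconnection conditions for flows and for slow transmissions.
- Assumption 5 compares dissipation rates with the Lyapunov functions.

Their $\varepsilon^*$ tends to zero with the minimum allowable transmission interval (MIATI) of the slow signals.

General sufficient conditions for singularly perturbed hybrid systems appear in [5, 6, 7]. In [5] the fast state is confined to a compact set, and [7] requires a long time between almost all of the relevant jumps. For linear impulsive systems with Hurwitz fast flows, [8] identifies the limiting Lyapunov exponent under a fixed positive dwell time, and bounds it from both sides otherwise.

This paper proves the following.

1. **An exact criterion** (Theorem 1). The full system is robustly stable on both time scales if and only if both subsystems are robustly stable and solutions are bounded for a short time. The last condition is automatic for the usual protocols.
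2. **Fewer assumptions and the sharp MIATI condition** (Theorem 2). The main theorem of [1] holds without Assumptions 3, 4 and 5 whenever the slow MIATI divided by $\varepsilon$ tends to infinity. No weaker condition on the MIATI suffices in general. With round robin, try-one-discard or Assumption 4, one $\varepsilon^*$ serves all MIATIs, including zero.
3. **The exact admissible transmission intervals** for round robin and sampled data (Theorem 3). They are those of the two subsystems.
4. **Exponential convergence** (Theorem 4 and Corollary 5), with an explicit threshold and an $O(\varepsilon)$ loss of rate. In the example of [1], with the same MATIs and no MIATIs, the certified threshold rises from $0.0162$ to $1.41$.

**How to read [1, Theorem 1].** Its bound is written $\beta(\cdot,t+j)+\nu$, with $\beta$ independent of $\varepsilon$. This cannot hold if $j$ counts all transmissions. For a decoupled slow state $\dot x=-x$, the value $x(1)$ is independent of $\varepsilon$, while $j\to\infty$ as $\varepsilon\to0$. The proof in [1] uses $t\ge\tau^s_{\rm miati}(j-1)$, which counts slow transmissions only. With that reading, the bound is equivalent to one of the form $\beta(\cdot,t)+\nu$, which is the form used here.

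## 2. Setting and main results

### 2.1 The model

Let $p=(x,e)\in\mathbb R^n$ consist of the slow state and the slow network-induced error. Let $\zeta=(z,w)$ consist of the fast state and the fast error. Between transmissions,

$$\dot p=f(p,\zeta)+d_s,\qquad \varepsilon\dot\zeta=g(p,\zeta)+\varepsilon g_1(p,\zeta)+d_f, \tag{1}$$

where $f,g,g_1$ are continuous and $d_s,d_f$ are disturbances. A slow transmission replaces $e$ by $h_s(\kappa_s,e)$, and a fast one replaces $w$ by $h_f(\kappa_f,w)$. The corresponding counter $\kappa$ then increases by one. Initial counters are arbitrary.

The quasi-steady state is $Z(p)=(H(p),0)$, with $H$ continuous and $H(0)=0$. Put

$$q=\zeta-Z(p)=(y,w),\qquad \xi=(p,q),\qquad \|\xi\|=\max\{|p|,|q|\}.$$

The model of [1] is the case $d_s=d_f=0$, $f=(f_x,f_{e_s})$ and $g+\varepsilon g_1=(g_z,g_{e_f})$. There $|g_1|\le C|f|$ on bounded sets.

An *$[a,T]$-schedule* on a time interval starting at $0$ is a locally finite set of positive instants, at least $a$ apart, that meets every open subinterval longer than $T$. Fix $T_s,T_f>0$, $a_s\in[0,T_s]$, $a_f\in[0,T_f/2]$, and a function $m(\varepsilon)\ge0$ that tends to $0$ with $\varepsilon$. We require that:

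- the slow instants form a $[\max\{a_s,m(\varepsilon)\},T_s]$-schedule;
- the fast instants form an $[\varepsilon a_f,\varepsilon T_f]$-schedule, disjoint from the slow one.

The choice $a_s=a_f=m=0$ imposes no MIATI. In [1], slow and fast instants must also be $\varepsilon a_f$ apart. Our results hold with or without this constraint: no sufficiency proof uses it, and every schedule we construct satisfies it.

Solutions are right-continuous and piecewise absolutely continuous. They need not be complete, and all estimates are meant on their domains. Restrictions and time shifts of solutions are solutions.

We distinguish three kinds of protocol $h$.

- It is a *reset protocol* if each coordinate of $h(\kappa,e)$ is either zero or the same coordinate of $e$. Round robin (RR), try-one-discard (TOD) and sampled data are examples.
- It is *static* if, in addition, the set of coordinates to be reset depends only on $\kappa$. RR and sampled data are static.
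- It is *contractive* (cf. [9]) if there are $\lambda\in[0,1)$, $\alpha_1,\alpha_2\in\mathcal K_\infty$ and a function $W$, locally Lipschitz in $e$ uniformly in $\kappa$, with
$$\alpha_1(|e|)\le W(\kappa,e)\le\alpha_2(|e|),\qquad W(\kappa+1,h(\kappa,e))\le\lambda W(\kappa,e).$$

**Throughout, $h_s$ is a reset protocol or is contractive.**

### 2.2 The criterion

The reduced and boundary-layer systems are

$$\dot p=f(p,Z(p))+d,\quad\text{with slow jumps on an }[a_s,T_s]\text{-schedule}, \tag{2}$$

$$d\zeta/d\sigma=g(\bar p,\zeta)+d,\quad\text{with fast jumps on an }[a_f,T_f]\text{-schedule}, \tag{3}$$

where $\bar p$ is constant. Let $|d|_*$ be the supremum of $\int_J|d|$ over intervals $J$ of length at most $1$. For $\delta\in(0,1]$, a *$\delta$-solution* is a solution of (1) with $\varepsilon\le\delta$, $|d_s|_*\le\delta$ and $|d_f|_\infty\le\delta$.

Fix $\beta_s,\beta_f\in\mathcal{KL}$ and consider four properties.

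**(Red)** For all $\Delta,\nu>0$ there is $\delta>0$ such that solutions of (2) with $|p(0)|\le\Delta$ and $|d|_*\le\delta$ satisfy
$$|p(t)|\le\beta_s(|p(0)|,t)+\nu.$$

**(BL)** For all $\Delta,\nu>0$ there is $\delta>0$ such that solutions of (3) with $|\bar p|\le\Delta$, $|\zeta(0)-Z(\bar p)|\le\Delta$ and $|d|_\infty\le\delta$ satisfy
$$|\zeta(\sigma)-Z(\bar p)|\le\beta_f(|\zeta(0)-Z(\bar p)|,\sigma)+\nu.$$

**(Bd)** For every $r>0$ there are $R,\delta>0$ such that $\delta$-solutions with $\|\xi(0)\|\le r$ satisfy $\|\xi(t)\|\le R$ for $t\le\delta$.

**(Stab)** There is $\beta\in\mathcal{KL}$ such that, for all $\Delta,\nu>0$, there is $\delta>0$ for which every $\delta$-solution with $\|\xi(0)\|\le\Delta$ satisfies

$$\|\xi(t)\|\le\beta(\|\xi(0)\|,t)+\nu, \tag{4}$$

$$|p(t)|\le\beta_s(|p(0)|,t)+\nu, \tag{5}$$

$$|q(t)|\le\beta_f\big(|q(t')|,(t-t')/\varepsilon\big)+\nu\quad\text{if $t'\le t$ and $(t',t]$ contains no slow instant}. \tag{6}$$

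Estimate (4) without disturbances is the conclusion of [1, Theorem 1]. That paper measures $z$ instead of $y$ and allows a transmission at $t=0$. Under its hypotheses, both differences change the norm by at most a $\mathcal K_\infty$ function, which is absorbed in $\beta$, $\Delta$ and $\nu$.

**Theorem 1.** *(Stab) holds if and only if (Red), (BL) and (Bd) hold, with the same $\beta_s$ and $\beta_f$. Moreover, (BL) implies (Bd) if $h_s$ is a reset protocol, or if*

$$\max\{a_s,m(\varepsilon)\}/\varepsilon\to\infty\qquad(\varepsilon\to0). \tag{7}$$

### 2.3 The hypotheses of [1]

Let **(A)** denote the following conditions. They consist of Assumptions 1 and 2 of [1], its MATI bounds, and its smoothness requirement on $H$.

*Protocols.* Both are contractive, with data $W_s,\lambda_s$ and $W_f,\lambda_f$. The map $H$ is $C^1$.

*Reduced system.* Write $f(p,Z(p))=(F_x,F_e)$. There are a locally Lipschitz, positive definite, radially unbounded $V_s(x)$, a continuous $H_s(x,e)\ge0$, a continuous positive definite $\rho_s$, and constants $L_s\ge0$, $\gamma_s>0$ such that

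$$\begin{aligned}\langle\nabla_eW_s,F_e\rangle&\le L_sW_s+H_s,\\ \langle\nabla V_s,F_x\rangle&\le-\rho_s(|x|)-\rho_s(W_s)-H_s^2+\gamma_s^2W_s^2.\end{aligned} \tag{8}$$

Each inequality holds for almost all values of the differentiated variable and all values of the others.

*Boundary layer.* For every $\bar p=(\bar x,\bar e)$, the analogue of (8) holds for (3) with $d=0$, with $(y,w)$ in place of $(x,e)$. The data are $W_f$, $H_f(y,w)$, $\rho_f$, $L_f$, $\gamma_f$ and a locally Lipschitz $V_f(\bar x,y)$ lying between two $\mathcal K_\infty$ functions of $|y|$.

*MATIs.* For $i\in\{s,f\}$ and some $\lambda_i^*\in(\lambda_i,1)$, the solution of
$$\phi_i'=-2L_i\phi_i-\gamma_i(\phi_i^2+1),\qquad \phi_i(0)=1/\lambda_i^*,$$
satisfies $\phi_i\ge\lambda_i^*$ on $[0,T_i]$. This is the bound $T_i\le T(L_i,\gamma_i,\lambda_i^*)$ of [1, 4].

Assumption 4 of [1] asks for $\lambda_1,\lambda_2\ge0$ such that, at slow transmissions,

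$$V_f^+\le V_f+\lambda_1W_s^2+\lambda_2W_s\sqrt{V_f}. \tag{9}$$

**Theorem 2.** *Assume (A). Then (Stab) holds, for some $\beta_s,\beta_f$, in each of these cases:*

1. *Condition (7) holds, as it does for any fixed positive slow MIATI.*
2. *The protocol $h_s$ is a reset protocol.*
3. *Inequality (9) holds.*

*In cases 2 and 3 one may take $a_s=a_f=m=0$, so one $\delta$ serves all MIATIs. Conversely, there is a system of the form studied in [1] that satisfies (A) and for which (4) fails, even without disturbances, whenever (7) fails.*

For static protocols, neither Lyapunov functions nor disturbances need appear in the hypotheses.

**Theorem 3.** *Let both protocols be static and let $f,g,H$ be locally Lipschitz. The following are equivalent:*

1. *(Stab) holds.*
2. *(Stab) holds for the solutions with $d_s=d_f=0$.*
3. *All solutions of (2) and (3) with $d=0$ satisfy the estimates in (Red) and (BL) with $\nu=0$.*

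Statement 3 is uniform global asymptotic stability of the two subsystems. Hence any single-time-scale MATI result for these protocols transfers to (1) without loss.

## 3. Three lemmas

Freezing the slow state on short windows is classical; see [10, 11] for trajectory-based estimates of the form (5)–(6). The additional ingredient here is Lemma 2. It shows that only boundedly many slow transmissions per unit time can matter, however many occur.

We repeatedly use a *first-exit argument*. To show that a right-continuous function $u$ satisfies $u\le R$, it suffices to show that $u(t)\le R$ whenever $u\le R+1$ at all earlier times. Note also that (Red) and (BL) force $\beta_s(r,0)\ge r$ and $\beta_f(r,0)\ge r$, respectively.

**Lemma 1.** *Assume (BL). For all $R,\nu>0$ there are $\theta,\sigma_0>0$ with the following property. Let $I$ be an interval with least element $t_0$. Let $p$ be any right-continuous path on $I$ with $|p|\le R$ and*
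$$|p(t)-p(t')|\le\theta\quad\text{whenever }|t-t'|\le\varepsilon\sigma_0.$$
*Let $\zeta$ solve the fast equation of (1), including its jumps, with $\varepsilon\le\theta$, $|d_f|_\infty\le\theta$ and $|q(t_0)|\le R$. Then*
$$|q(t)|\le\beta_f\big(|q(t_0)|,(t-t_0)/\varepsilon\big)+\nu\quad\text{on }I,$$
*and $|q(t)|\le\nu$ for $t\ge t_0+\varepsilon\sigma_0$.*

*Proof.* Choose $0<\eta\le\min\{1,R,\nu\}$ with $\beta_f(\eta,0)\le\nu/2$, and choose $\sigma_0$ with $\beta_f(R,\sigma_0)\le\eta/2$. Let $\delta_0$ be given by (BL) for $(R,\eta/4)$, and put $K=\beta_f(R,0)+1$. By uniform continuity there is $\theta>0$ such that

$$|g(p,\zeta)-g(\bar p,\zeta)|+\theta|g_1(p,\zeta)|+\theta\le\delta_0,\qquad |Z(p)-Z(\bar p)|\le\eta/4$$

whenever $|p|,|\bar p|\le R$, $|p-\bar p|\le\theta$ and $|\zeta-Z(\bar p)|\le K+1$.

Take $\bar p=p(t_0)$. On the window $[t_0,t_0+\varepsilon\sigma_0]$, the time-rescaled $\zeta$ solves (3) with $|d|\le\delta_0$ as long as $|\zeta-Z(\bar p)|\le K+1$. By (BL) and first exit, this holds on the whole window, and there

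$$|q(t)|\le\beta_f\big(|q(t_0)|,(t-t_0)/\varepsilon\big)+\eta/2.$$

In particular, the window ends with $|q|\le\eta$. Repeat the argument on successive windows. On each later window $|q|\le\beta_f(\eta,0)+\eta/2\le\nu$, and each ends with $|q|\le\eta$. ∎

For a solution on an interval $I$ with least element $t_0$, define the *flow length* $\mathcal V=\int_I|\dot p|\,dt$. It does not count jumps. The *oscillation* of $p$ on a set is the diameter of the image of that set.

**Lemma 2.** *The following hold for every schedule.*

*(a) For each $r$ there are $r',l>0$ such that $|p(t_0)|\le r$ and $\mathcal V\le l$ imply $|p|\le r'$ on $I$.*

*(b) If $h_s$ is a reset protocol, $I$ can be cut at no more than $n$ slow instants into left-closed intervals on which $p$ oscillates by at most $2\sqrt n\,\mathcal V$.*

*(c) For all $R,\mathcal V_0,\theta>0$ there is $N$ such that, if $|p|\le R$ on $I$ and $\mathcal V\le\mathcal V_0$, then $I$ splits into at most $N$ left-closed intervals on which $p$ oscillates by at most $\theta$.*

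*Proof.* First let $h_s$ be a reset protocol. Jumps do not increase $|p|$, which gives (a).

For (b), cut at each instant at which some coordinate jumps for the first time after $t_0$. On a resulting piece, each coordinate is either continuous or was set to zero at or before the start of the piece. In the first case it oscillates by at most $\mathcal V$. In the second, its modulus stays at most $\mathcal V$. This proves (b). For (c), first cut $I$ into intervals of flow length at most $\theta/(2\sqrt n)$, and apply (b) to each.

Now let $h_s$ be contractive. For (a), put $r'=r+1+\alpha_1^{-1}(\alpha_2(r)+1)$ and $l=1/\Lambda$, where $\Lambda\ge1$ is a Lipschitz constant of $W$ on $|e|\le r'+1$. Since $W$ does not increase at jumps, first exit gives $W\le\alpha_2(r)+1$ and $|x|\le r+1$. Thus $|p|\le r'$.

For (c), let $\Lambda$ be a Lipschitz constant of $W$ on $|e|\le R$. Let $W_k^-$ be the values of $W$ just before the slow instants in $I\setminus\{t_0\}$. Summing the changes of $W$ gives

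$$(1-\lambda)\sum_kW_k^-\le\alpha_2(R)+\Lambda\mathcal V_0.$$

So boundedly many instants have $W_k^->\alpha_1(\theta/8)$. Cut at these, and make boundedly many further cuts so that each piece has flow length at most $\theta/8$.

At every remaining slow instant, $|e|\le\theta/8$ both before and after the jump. A piece containing such an instant therefore has $|e|\le\theta/4$ throughout, and $p$ oscillates on it by at most $\theta/2+\theta/8$. On the other pieces $p$ is continuous and oscillates by at most $\theta/8$. ∎

**Lemma 3.** *Assume (BL), fix $R$, and consider $\delta$-solutions with $\|\xi\|\le R$. For each $\nu>0$ there is $C$ such that, for small $\delta$, the set $\{t:|q(t)|>\nu\}$ has measure at most $C\varepsilon$ in every interval of length at most $1$. Consequently*
$$|f(p,\zeta)-f(p,Z(p))|_*\to0\qquad(\delta\to0),$$
*uniformly over these solutions.*

*Proof.* Let $M$ bound $|f|$ on $\|\xi\|\le R$, and take $\theta,\sigma_0$ from Lemma 1. An interval of length at most $1$ has flow length at most $M+1$. Split it into at most $N$ pieces by Lemma 2(c). For $\delta\le\theta$, Lemma 1 gives $|q|\le\nu$ outside the first $\varepsilon\sigma_0$ time units of each piece. So $C=N\sigma_0$ works.

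The displayed quantity is then at most $\omega_f(\nu)+2MC\delta$, where $\omega_f$ is a modulus of continuity of $f$ on the ball. Let $\delta\to0$ and then $\nu\to0$. ∎

## 4. Proof of Theorem 1

### 4.1 Sufficiency

Assume (Red), (BL) and (Bd).

**Boundedness.** Fix $\Delta$ and put $r=\beta_s(\Delta,0)+1$. Take $R\ge r$ and $\delta_B\le1$ from (Bd). Consider a $\delta$-solution with $\|\xi(0)\|\le\Delta$ and $\|\xi\|\le R+1$ on $[0,t)$.

On $[0,t]$, the path $p$ solves (2) with

$$d=d_s+f(p,\zeta)-f(p,Z(p)). \tag{10}$$

By Lemma 3 and (Red), $|p|\le r$ on $[0,t]$ once $\delta\le\delta_B$ is small enough, depending only on $\Delta$.

If $t>\delta_B$, Lemma 3 also provides $t'\in[t-\delta_B,t)$ with $|q(t')|\le1$, once $C\delta<\delta_B$. If $t\le\delta_B$, take $t'=0$. In both cases $\|\xi(t')\|\le r$, so (Bd) applied from time $t'$ gives $\|\xi(t)\|\le R$. By first exit, $\|\xi\|\le R$ at all times.

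**Estimates (5) and (6).** Lemma 3, (10) and (Red) now give (5). On an interval without slow jumps, $p$ changes by at most $M\varepsilon\sigma_0+\delta$ in time $\varepsilon\sigma_0\le1$, where $M$ bounds $|f|$ on the ball. For small $\delta$, Lemma 1 therefore gives (6).

**Estimate (4).** Let $\Omega_\delta(r,t)$ be the supremum of $\|\xi(s)\|$ over $s\ge t$ and over $\delta$-solutions with $\|\xi(0)\|\le r$. Let $\Omega=\lim_{\delta\downarrow0}\Omega_\delta$. This monotone limit is finite by the boundedness just proved. It is nondecreasing in $r$ and nonincreasing in $t$.

Fix $\Delta,\nu$, take $R$ as above, and take $\theta\le\nu$ from Lemma 1. Suppose $r\le\Delta$ and $\beta_s(r,t_0)\le\theta/4$. For small $\delta$, (5) gives $|p|\le\theta/2$ from time $t_0$ on. Lemma 1 then applies for all $t\ge t_0$, across the slow jumps.

Taking $t_0$ large gives $\Omega(\Delta,t_0+1)\le\nu$. Taking $t_0=0$ and $r$ small gives $\Omega(r,0)\le\beta_f(r,0)+\nu$. Hence $\Omega(r,t)\to0$ as $t\to\infty$, and $\Omega(r,0)\to0$ as $r\to0$. It follows that

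$$\beta(r,t)=r\exp(-t)+\int_2^3\!\!\int_1^2\Omega\big(ur,(t-v)_+\big)\,dv\,du$$

is of class $\mathcal{KL}$. By monotonicity, $\beta(r,t)\ge\Omega(2r,(t-1)_+)$.

Given $\Delta,\nu$, choose integers $k,T$ with $\Omega(2^{-k}\Delta,0)\le\nu/2$ and $\Omega(\Delta,T)\le\nu/2$. Choose $\delta$ so that $\Omega_\delta\le\Omega+\nu/2$ at the finitely many points $(2^{-i}\Delta,j)$ with integers $0\le i\le k$ and $0\le j\le T$.

If $\|\xi(0)\|\le2^{-k}\Delta$ or $t\ge T$, then $\|\xi(t)\|\le\nu$. Otherwise, round $\|\xi(0)\|$ up and $t$ down to this grid. This gives
$$\|\xi(t)\|\le\Omega\big(2\|\xi(0)\|,(t-1)_+\big)+\nu/2,$$
and (4) follows.

### 4.2 When (Bd) is automatic

Assume (BL) and fix $r$. Take $r',l$ from Lemma 2(a), and put

$$D=2\max_{|p|\le r'}|Z(p)|,\qquad r_0=r,\qquad r_{i+1}=\beta_f(r_i,0)+D+2,\qquad R=\max\{r',r_{n+1}\}.$$

Take $\theta,\sigma_0$ from Lemma 1 for $(R,1)$, and let $M$ bound $|f|$ on $\|\xi\|\le R+1$. Choose $\delta$ with
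$$(M+1)\delta\le\min\{l,\theta/(2\sqrt n)\}.$$

Let a $\delta$-solution have $\|\xi(0)\|\le r$ and $\|\xi\|\le R+1$ on $[0,t)$, where $t\le\delta$. Its flow length on $[0,t]$ is at most $(M+1)\delta$. So $|p|\le r'$ there, and each slow jump changes $q$ by at most $D$. By first exit, it remains to show that $|q(t)|\le R$.

If $h_s$ is a reset protocol, Lemma 2(b) gives at most $n+1$ pieces, numbered from $0$, with oscillation at most $\theta$. By Lemma 1 and induction, piece $i$ starts with $|q|\le r_i$ and has $|q|\le\beta_f(r_i,0)+1\le R$ throughout.

If (7) holds, decrease $\delta$ so that all gaps between slow instants exceed $\varepsilon\sigma_0$, and cut at every slow instant. The first piece has $|q|\le\beta_f(r,0)+1$, so the second starts with $|q|\le r_1$. By Lemma 1, a piece between two slow instants that starts with $|q|\le r_1$ ends with $|q|\le1$. The next piece then starts with $|q|\le1+D\le r_1$. Hence $|q|\le r_2\le R$ throughout.

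### 4.3 Necessity

Assume (Stab). Estimate (4) gives (Bd). Fix $\Delta,\nu$ and take $\delta$ from (Stab).

**Proof of (BL).** Take a solution of (3) on a compact interval $[0,\sigma^*]$, with initial data as in (BL) and $|d|_\infty\le\delta/2$. Rescale time by $t=\varepsilon\sigma$, and set
$$p\equiv\bar p,\qquad d_s=-f(\bar p,\zeta),\qquad d_f=d-\varepsilon g_1(\bar p,\zeta).$$
For small $\varepsilon$, this is a $\delta$-solution on $[0,\varepsilon\sigma^*]$ without slow transmissions. So (6) gives (BL).

**Proof of (Red).** Take a solution $p$ of (2) on a compact interval, with $|p(0)|\le\Delta$, $|d|_*\le\delta/2$ and slow instants $t_1,\dots,t_k$. For small $\varepsilon$, their gaps exceed $m(\varepsilon)$.

Place fast instants at $t_i\pm\varepsilon T_f/2$, and subdivide the remaining time into gaps of length between $\varepsilon T_f/2$ and $\varepsilon T_f$. This is possible for small $\varepsilon$, and it is admissible because $a_f\le T_f/2$.

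Let $\zeta$ be a maximal solution of the fast equation driven by $p$, with $d_f=0$ and $q(0)=0$. The path $p$ is uniformly continuous between its jumps. For small $\varepsilon$ we can therefore apply Lemma 1 on these $k+1$ intervals in turn, with
$$R=\sup|p|+2\sup|Z(p)|+1$$
and any accuracy $\nu'\le1$. Each interval starts with $|q|\le R$, since its predecessor ends with $|q|\le1$.

Thus $|q|\le\beta_f(R,0)+1$, so $\zeta$ exists on the whole interval. Moreover $|q|\le\nu'$ outside a set of measure $(k+1)\varepsilon\sigma_0$. Hence $\int|f(p,\zeta)-f(p,Z(p))|\to0$ as $\varepsilon\to0$.

For small $\varepsilon$, the pair $(p,\zeta)$ is therefore a $\delta$-solution with $d_s=d+f(p,Z(p))-f(p,\zeta)$. Now (5) gives (Red). ∎

## 5. Proofs of Theorems 2 and 3

**Lemma 4.** *To verify (Red) or (BL), it suffices to verify the estimate on each bounded time interval $[0,T]$, with $\delta$ allowed to depend on $T$.*

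*Proof.* For (Red), choose $0<\eta\le\min\{\Delta,\nu\}$ with $\beta_s(\eta,0)\le\nu/2$, and $T$ with $\beta_s(\Delta,T)\le\eta/2$. Apply the finite-time estimate with accuracy $\eta/2$ on $[0,T]$, $[T,2T]$, and so on. Then $|p(kT)|\le\eta$ for $k\ge1$, and $|p(t)|\le\nu$ for $t\ge T$. The proof for (BL) is identical. ∎

### 5.1 Stability under (A)

Following [4], put
$$U_i=V_i+\gamma_i\phi_i(\tau_i)W_i^2,\qquad i\in\{s,f\}.$$
Here $\tau_s$ and $\varepsilon\tau_f$ are the times since the last slow and fast transmission, or since $0$ if there has been none. Since $\lambda_i^2/\lambda_i^*\le\lambda_i^*\le\phi_i$, the function $U_i$ does not increase at transmissions of its own type. Also $\alpha_3(|p|)\le U_s\le\alpha_4(|p|)$ for some $\alpha_3,\alpha_4\in\mathcal K_\infty$, and likewise for $U_f$ and $|q|$.

We use the following consequence of [12, Theorem 2.5.1]. If $V$ is locally Lipschitz and $\langle\nabla V,F\rangle\le b$ almost everywhere, with $F$ and $b$ continuous, then the Clarke derivative satisfies $V^\circ(\cdot;F)\le b$ everywhere.

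Inserting (8) and the equation for $\phi_s$, we obtain for almost all $t$ along (2)

$$\dot U_s\le-\rho_s(|x|)-\rho_s(W_s)-(H_s-\gamma_s\phi_sW_s)^2+\ell_s|d|. \tag{11}$$

Here $\ell_i=\operatorname{lip}V_i+2\gamma_i\phi_iW_i\operatorname{lip}W_i$, where $\operatorname{lip}$ denotes the local Lipschitz modulus at the current point. It is bounded on bounded sets.

The analogue of (11) holds for $U_f$ along (3). Along (1) we have $\dot q=(g+d_f)/\varepsilon+g_1-DZ(p)\dot p$, and $x$ also moves. Therefore

$$\dot U_f\le-\frac{\rho_f(|y|)+\rho_f(W_f)}{\varepsilon}+\ell_f\Big(\frac{|d_f|}{\varepsilon}+|g_1|+(1+|DH|)\,|\dot p|\Big). \tag{12}$$

**(Red) and (BL).** Define
$$\varrho(u)=\inf\{\rho_s(|x|)+\rho_s(W_s)+|U_s-u|\},$$
with the infimum over all states, counters and timer values. This function is 1-Lipschitz and vanishes at $0$. It is positive for $u>0$, because $U_s\in[u/2,2u]$ confines $|p|$ to a compact subset of $(0,\infty)$. By (11), $\dot U_s\le-\varrho(U_s)+\ell_s|d|$.

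Let $u(r,t)$ solve $\dot u=-\varrho(u)$ with $u(r,0)=\alpha_4(r)$. Then $u\in\mathcal{KL}$. Gronwall's inequality for $(U_s-u)_+$ gives

$$U_s(t)\le u(|p(0)|,t)+\exp(t)\int_0^t\ell_s|d|.$$

On a bounded time interval, first exit bounds $\ell_s$ when $|p(0)|\le\Delta$ and $|d|_*$ is small. The last term then tends to zero with $|d|_*$. Lemma 4 gives (Red) with $\beta_s=\alpha_3^{-1}\circ u$. The same argument, with the infimum also taken over $\bar x$, gives (BL).

Cases 1 and 2 of Theorem 2 now follow from Theorem 1.

**Case 3.** It remains to prove (Bd). Put $c=\max\{\sqrt{\lambda_1},\lambda_2/2\}$. By (9), a slow transmission increases $\sqrt{U_f}$ by at most $cW_s$. Hence

$$Y=|x|+\sqrt{\max\{1,U_f\}}+\frac{1+c}{1-\lambda_s}W_s$$

does not increase at any transmission.

Given $r$, let $Y_0$ bound $Y$ on $\|\xi\|\le r$. Choose $R$ so that $Y\le Y_0+1$ implies $\|\xi\|\le R$. Where $\|\xi\|\le R+1$ and $U_f\ge1$, the quantity $\rho_f(|y|)+\rho_f(W_f)$ has a positive lower bound, so it dominates $\ell_f|d_f|$ for small $\delta$.

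By (12), $\dot Y\le C(1+|d_s|)$ while $\|\xi\|\le R+1$, with $C$ independent of $\varepsilon$. Thus $Y(t)\le Y_0+2C\delta$ for $t\le\delta$. Taking $2C\delta\le1$ and using first exit proves (Bd).

### 5.2 Sharpness of (7)

The example destabilizes a stable system by a vanishing input, in the spirit of [13]. The plant is $\dot x=-x$, with scalar slow output $x$. The controller receives $x+e$ and has a fast state $z\in\mathbb R^2$:

$$\varepsilon\dot z=Jy-\exp(-|y|^2)\,y,\qquad y=z-(x+e)b,\qquad b=(1,0).$$

Here $J$ is rotation by $\pi/2$. The fast signal is identically zero and $h_f=0$. The slow protocol is
$$h_s(e)=-\frac{e}{1+|e|}.$$

The function $W_s=|e|\exp(-1/|e|)$ is 1-Lipschitz and satisfies $W_s(h_s(e))\le\exp(-1)W_s(e)$. Since $\dot e=x$ and $\dot w=0$, the inequalities in (A) hold with $L_s=L_f=0$, $\gamma_s=\gamma_f=1$ and

$$V_s=x^2,\qquad H_s=|x|,\qquad \rho_s(r)=r^2,$$
$$V_f=|y|^2,\qquad W_f=|w|,\qquad H_f=0,\qquad \rho_f(r)=r^2\exp(-r^2).$$

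Take any $T_s,T_f$ allowed by (A), and suppose (7) fails. Then $a_s=0$, and $m(\varepsilon)\le K\varepsilon$ along a sequence $\varepsilon\to0$. We may take $K\ge2T_f$ to be an odd multiple of $\pi$. For small $\varepsilon$ in this sequence, use the slow instants $t_k=kK\varepsilon$, with fast instants as in Section 4.3.

Start from $x=0$, $e=1$, $w=0$ and $y=-2Kb$. After $k$ slow transmissions, $e=(-1)^k/(k+1)$. Between slow instants $y$ turns through an odd multiple of $\pi$, and in fast time $r=|y|$ obeys $r'=-r\exp(-r^2)$. Each slow jump is therefore aligned with $y$. With $t_0=0$ we have $y(t_k)=(-1)^{k+1}r_kb$, where

$$r_{k+1}=r_k-D_k+\frac1{k+1}+\frac1{k+2}$$

and $D_k$ is the radial loss during the flow.

We have $r\exp(-r^2)\le1$ for all $r\ge0$, and $r\exp(-r^2)\le\exp(-2r)$ for $r\ge3$. So $D_k\le K\exp(-2(r_k-K))$ whenever $r_k\ge2K$. If $r_k\ge2K+\ln(k+1)$, then

$$D_k\le\frac{K\exp(-2K)}{(k+1)^2}\le\frac1{k+2},\qquad r_{k+1}\ge r_k+\frac1{k+1}\ge2K+\ln(k+2).$$

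By induction $r_k\to\infty$. The initial state does not depend on $\varepsilon$, so (4) fails. This completes the proof of Theorem 2. ∎

### 5.3 Proof of Theorem 3

Static jumps are orthogonal projections. Compare a disturbed and an undisturbed solution of (2), or of (3), with the same initial state, counter and schedule. Their distance does not increase at jumps. By Gronwall's inequality it is at most

$$\exp(\Lambda t)\int_0^t|d|, \tag{13}$$

as long as both stay in a ball on which the vector field has Lipschitz constant $\Lambda$.

Assume statement 3. Undisturbed solutions are bounded, so they exist as long as their schedule does. Then (13), first exit and Lemma 4 give (Red) and (BL). Theorem 1 gives statement 1, which trivially implies statement 2.

Assume statement 2. Given an undisturbed solution of (3) on $[0,\sigma^*]$, run the undisturbed system (1) from $(\bar p,\zeta(0))$ on $[0,\varepsilon\sigma^*]$, with the rescaled fast schedule and no slow instants. By (4) it is bounded uniformly in small $\varepsilon$, so $p-\bar p=O(\varepsilon)$. By (13), its rescaled fast component converges to the given solution. Letting $\varepsilon\to0$ and then $\nu\to0$ in (6) gives the boundary-layer half of statement 3. As above, this implies (BL).

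Given an undisturbed solution of (2) on a compact interval, run (1) with the same $p(0)$, counter and slow schedule, with $q(0)=0$ and fast instants as in Section 4.3. It is bounded by (4). By Lemma 3 and (13), its slow component converges to the given solution. Passing to the limit in (5) gives the other half of statement 3. ∎

## 6. Exponential convergence

In this section $d_s=d_f=0$. We modify the composite Lyapunov method of Saberi and Khalil [14]. We use functions of degree one, and add a term $\Gamma$ whose drop at a slow transmission pays for the jump of $q$. No flow time is then needed between transmissions.

**Theorem 4.** *Let $R_0\in(0,\infty]$, and let $c,\mu_s,\mu_f,b_1,b_2,b_3$ be positive constants. Suppose that along every solution there are functions $\psi_s,\psi_f$ and right-continuous functions $S,Q,\Gamma$, absolutely continuous between transmissions, with the following properties at all $t$ such that $\|\xi\|\le R_0$ on $[0,t)$:*

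- *$|p|/c\le S\le c|p|$, $\ |q|/c\le Q\le c|q|$ and $0\le\Gamma\le cS$;*
- *$\mu_sS\le\psi_s\le cS$ and $\psi_f\ge\mu_fQ$;*
- *neither $S$ nor $Q+\Gamma$ increases at a transmission;*
- *almost everywhere,*
$$\dot S\le-\psi_s+b_1\psi_f,\qquad \dot Q+\dot\Gamma\le-\psi_f/\varepsilon+b_2\psi_s+b_3\psi_f. \tag{14}$$

*Then the origin is exponentially stable, uniformly over schedules, whenever*

$$\varepsilon<\varepsilon^*=\frac1{b_1b_2+b_3}.$$

*Moreover, there are $C,r_0>0$ such that, for all small $\varepsilon$ and all $\|\xi(0)\|\le r_0$,*

$$\|\xi(t)\|\le C\exp\big(-(\mu_s-C\varepsilon)t\big)\,\|\xi(0)\|. \tag{15}$$

*Both conclusions are global if $R_0=\infty$.*

*Proof.* For $a>0$, the function $\Psi=S+\varepsilon a(Q+\Gamma)$ does not increase at transmissions, and

$$\dot\Psi\le-(1-\varepsilon ab_2)\psi_s-\big(a(1-\varepsilon b_3)-b_1\big)\psi_f.$$

If $\varepsilon<\varepsilon^*$, we can choose $a$ strictly between $b_1/(1-\varepsilon b_3)$ and $1/(\varepsilon b_2)$. Both bracketed coefficients are then positive. For fixed $\varepsilon$, $\Psi$ is comparable to $\|\xi\|$, which proves the first claim.

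For (15), take $a=2b_1+2$. For small $\varepsilon$ we have $\varepsilon b_3\le1/2$, $\varepsilon ab_2<1$ and $\varepsilon a\mu_s\le\mu_f$. Hence

$$\dot\Psi\le-(1-\varepsilon ab_2)\mu_sS-\mu_fQ\le-\mu\Psi,\qquad \mu=\mu_s\frac{1-\varepsilon ab_2}{1+\varepsilon ac}.$$

So $S(t)\le\Psi(0)\exp(-\mu t)$. By (14), $Y=Q+\Gamma$ satisfies
$$\dot Y\le-\frac{\mu_f}{2\varepsilon}(Y-C_1S),$$
with $C_1$ independent of small $\varepsilon$. Once $\mu\le\mu_f/(4\varepsilon)$, integration gives
$$Y(t)\le\big(Y(0)+2C_1\Psi(0)\big)\exp(-\mu t).$$
This proves (15). If $R_0<\infty$, these estimates keep solutions with small initial data inside $\|\xi\|\le R_0/2$, so they hold for all time. ∎

**Corollary 5.**

*(a) Consider the model of [1] in any of the three cases of Theorem 2. Suppose that near the origin $f$, $\sqrt{V_s}$ and $\sqrt{V_f}$ are Lipschitz, and the ratios*
$$V_s/|x|^2,\quad V_f/|y|^2,\quad W_s/|e|,\quad W_f/|w|,\quad \rho_s(r)/r^2,\quad \rho_f(r)/r^2$$
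*have positive lower bounds. Then there is $\mu>0$ such that, for each $\Delta$, there are $K,\varepsilon_0>0$ with*
$$\|\xi(t)\|\le K\exp(-\mu t)\|\xi(0)\|\qquad\text{for }\varepsilon\le\varepsilon_0,\ \|\xi(0)\|\le\Delta.$$
*In cases 2 and 3, all constants are independent of the MIATIs.*

*(b) Let $f,g,g_1,H$ be linear, let both protocols be static, and let the boundary layer be uniformly exponentially stable. If all reduced solutions satisfy $|p(t)|\le K\exp(-\mu_st)|p(0)|$ with $\mu_s>0$, then (15) holds globally. Conversely, a bound $\|\xi(t)\|\le C\exp(-\mu t)\|\xi(0)\|$ with $\mu>0$, valid for all small $\varepsilon$, forces the same bound for the reduced system.*

*Proof.* (a) Take $S=\sqrt{U_s}$, $Q=\sqrt{U_f}$ and $\Gamma=kW_s$. By (Red), $f(0,0)=0$. Hence near the origin $|f|+|g_1|\le C\|\xi\|$, $\ell_s\le CS$ and $\ell_f\le CQ$. From (10)–(12) we get, for some $\mu_s,\mu_f>0$,

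$$\dot S\le-\mu_sS+CQ,\qquad \dot Q\le-\mu_fQ/\varepsilon+C(S+Q),\qquad \dot W_s\le C(S+Q).$$

Here we used that the derivative of $S$, or of $Q$, vanishes almost everywhere on its zero set.

A slow jump moves $y$ by at most a constant times $W_s$, so it increases $Q$ by at most $C'W_s$. Take $k=C'/(1-\lambda_s)$. Theorem 4 then applies with $\psi_s=\mu_sS$, $\psi_f=\mu_fQ$ and a small $R_0$.

Put $\mu=\mu_s/2$. Initial states with $\|\xi(0)\|\le r_0$ are covered by (15). For the others, use (4) with $\nu=r_0/2$, and choose $T$ with $\beta(\Delta,T)\le r_0/2$. Apply (15) from time $T$. The claim follows with $K=\exp(\mu T)\big(C+1+\beta(\Delta,0)/r_0\big)$.

(b) Let $\Phi(s,t)$ be the transition matrix of the reduced system for the given slow schedule. Define

$$N_t(v)=\sup_{s\ge t}\exp(\mu_s(s-t))\,|\Phi(s,t)v|.$$

This is a norm between $|v|$ and $K|v|$, and it is Lipschitz in $t$ between slow instants. For $t'\ge t$,
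$$N_{t'}(\Phi(t',t)v)\le\exp(-\mu_s(t'-t))N_t(v).$$
So $S=N_t(p)$ does not increase at transmissions, and $\dot S\le-\mu_sS+C|q|$.

Define $Q$ in the same way from the boundary layer, which in the variable $q$ does not depend on $\bar p$. Then $\dot Q\le-\mu_fQ/\varepsilon+C\|\xi\|$, and $Q$ does not increase at fast instants.

At a slow instant, $Q$ increases by at most $k|e-e^+|_1$ for a constant $k$, while $|e|_1$ decreases by exactly $|e-e^+|_1$. Theorem 4 applies with $\Gamma=k|e|_1$ and $R_0=\infty$. The converse follows from the convergence argument at the end of Section 5.3. ∎

For the linear systems with RR or TOD treated by matrix inequalities in [1], every estimate in the proof of (a) is global. Those inequalities therefore give global exponential stability with a threshold independent of both MIATIs.

### The example of [1]

With $v=-1.5x_c+e$, the system is

$$\dot x_p=10^{-4}x_p+0.2z_1+0.02v,\qquad \dot x_c=-1.11x_c+0.37(x_p+z_2+w),$$

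$$\varepsilon\dot z_1=-0.2z_1-0.0018v,\qquad \varepsilon\dot z_2=0.6x_p-0.2z_1-0.73z_2-0.0018v.$$

The held values $v$ and $x_p+z_2+w$ are constant between transmissions, and $h_s=h_f=0$. For $T_s=0.3601$, $T_f=1.11$ and slow MIATI $0.3241$, [1] certifies $\varepsilon<0.0162$. We keep $T_s$ and $T_f$, drop both MIATIs, and use different Lyapunov functions.

Put
$$c_0=60/73,\qquad y_1=z_1+0.009v,\qquad y_2=z_2-c_0x_p,\qquad s=1.11x_c-0.37(1+c_0)x_p.$$
Then, with $\alpha=0.01647\ldots>0$,

$$\begin{aligned}
\dot x_p&=-\alpha x_p-\tfrac{0.0273}{1.11}s+0.0182e+0.2y_1, & \varepsilon\dot y_1&=-0.2y_1,\\
\dot s&=-1.11s+0.4107(y_2+w)-0.37(1+c_0)\dot x_p, & \varepsilon\dot y_2&=-0.2y_1-0.73y_2-\varepsilon c_0\dot x_p,\\
\dot e&=-1.5s+0.555(y_2+w), & \varepsilon\dot w&=0.2y_1+0.73y_2-\varepsilon\dot x_p.
\end{aligned}$$

Take

$$S=5|x_p|+|s|+(0.2-\tau_s/2)|e|,\qquad Q=15|y_1|+2.6|y_2|+(1.2-\tau_f)|w|,\qquad \Gamma=0.135|e|.$$

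A slow jump sets $e$ to zero and changes $y_1$ by $-0.009e$. A fast jump sets $w$ to zero. So neither $S$ nor $Q+\Gamma$ increases at a transmission.

Write $X=\alpha|x_p|$ and $Y=|y_2|+|w|$. Using $|\dot x_p+\alpha x_p|\le0.025|s|+0.02|e|+0.2|y_1|$ and $0.37(1+c_0)\le0.68$, we obtain

$$\dot S\le-4.32X-0.668|s|-0.386|e|+1.136|y_1|+0.522Y,$$

$$\dot Q+\dot\Gamma\le-\frac{2.24|y_1|+Y}{\varepsilon}+3.34X+0.286|s|+0.067|e|+0.668|y_1|+0.075Y.$$

So (14) holds with

$$\psi_s=4.32X+0.66|s|+0.38|e|,\qquad \psi_f=2.2|y_1|+Y,\qquad (b_1,b_2,b_3)=(0.522,\,0.774,\,0.304).$$

Since $b_1b_2+b_3<0.709$, the system is globally exponentially stable for every $\varepsilon\le1.41$, with no minimum transmission intervals.
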